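\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof that flat free boundaries are smooth]{A parabolic free transmission problem: a short proof that flat free boundaries are smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kriventsov and Soria-Carro that flat viscosity solutions of a two-phase parabolic free transmission problem have smooth free boundaries. The proof rests on one approximation result, obtained from the maximum principle and an explicit barrier. This result yields both the improvement of flatness and the linear estimate needed after the hodograph transform. No Harnack inequality, blow-up argument, or $C^{2,\alpha}$ theory for transmission problems is used.
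\end{abstract}

\maketitle

\section{Introduction}

This note concerns the free boundary $F(u)=\{u=0\}$ of solutions to the two-phase problem
\begin{equation}\label{FBP}
\begin{cases}
a_+u_t-\Delta u=0 & \hbox{in}~\{u>0\},\\
a_-u_t-\Delta u=0 & \hbox{in}~\{u<0\},\\
|\nabla u^+|=|\nabla u^-| & \hbox{on}~F(u),
\end{cases}
\end{equation}
where $a_+$ and $a_-$ are positive constants and $u^\pm=\max(\pm u,0)$.

Formally, \eqref{FBP} is the single equation $\partial_t(a_+u^+-a_-u^-)=\Delta u$, which models heat flow in a material whose conductivity jumps at a phase change. Its solutions need not be Lipschitz in time \cite{CS}. Nevertheless, Kriventsov and Soria-Carro \cite{KS} proved that if a viscosity solution is uniformly close to $x_n$, then its free boundary is smooth in space and time. We refer to their paper for the background of the model.

The proof in \cite{KS} has two stages. The first follows the method of De Silva \cite{DS}. A Harnack-type inequality gives compactness of the normalized errors, their limits are shown to be viscosity solutions of a linear transmission problem, and the regularity of these limits gives an improvement of flatness. In the second stage, the free boundary is straightened by the hodograph transform \cite{KN,KNS}. Smoothness then comes from a $C^{2,\alpha}$ theory for transmission problems, built on the Krylov--Safonov estimate, and from a separate argument with half-order difference quotients in time. In later work, improvement of flatness has been applied to a fully nonlinear two-phase problem \cite{CMST}, and Harnack-type arguments to parabolic problems with fixed interfaces \cite{FGJ,JS}. We know of no other proof of the smoothness theorem.

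Our goal is a simpler proof. We keep the two stages, but derive both from one elementary statement, Theorem~\ref{thm:approx}. It says that a bounded function which almost solves the two heat equations outside a thin layer, and has no sharp corner inside the layer, is well approximated by an affine function at a smaller scale. To prove it, we compare the function directly with the classical solution of $a(x_n)\phi_t=\Delta\phi$ with the same boundary values, where $a$ is smooth. Inside the layer, a slightly rounded concave corner in the barrier prevents contact. This fails where the layer meets the boundary of the domain, since $\phi$ has no derivative bounds there. We therefore work in a thin slab parallel to the layer, whose far ends have exponentially small influence on its center. No modulus of continuity is needed, and hence no Harnack inequality.

The improvement of flatness is an immediate consequence. For the second stage, we write the hodograph equation in divergence form, so that a linear $C^{1,\alpha}$ estimate suffices. That estimate follows by applying Theorem~\ref{thm:approx} to a mollification of the solution. We state it with a weak norm on the right-hand side, which lets one induction handle the derivatives in space and in time.

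Several ingredients are borrowed. The iteration of affine approximations is that of Caffarelli \cite{C} and De Silva \cite{DS}. Smoothing the coefficient $a(x_n)$, with the uniform bound of Lemma~\ref{lem:layered}, appears in \cite[Lemma~4.8]{KS}; we prove the bound instead by the energy method used for laminates in \cite{CKV,LN}. The barrier in the slab is of classical Phragm\'en--Lindel\"of type. Mollification as a route to Schauder estimates is due to Trudinger \cite{T}, and the absorption on nested cylinders is a standard device \cite{GG}. Gradient estimates like Theorem~\ref{thm:linear} are known in much greater generality \cite{D}, although we do not use those results.

\medskip

We prove the following versions of \cite[Theorems~1.1 and~1.2]{KS}. A constant is called \emph{universal} if it depends only on $n$, $a_+$, and $a_-$.

\begin{thm}[Smoothness]\label{thm1}
There is a universal $\bar\delta>0$ with the following property. Let $u\in C(Q_1)$ be a viscosity solution of \eqref{FBP} in $Q_1=B_1\times(-1,0]$ such that
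\begin{equation}\label{flat}
\sup_{Q_1}|u(x,t)-x_n|\leq\delta\quad\hbox{for some}~\delta\in(0,\bar\delta].
\end{equation}
Then there is a $C^\infty$ function $g:B'_{1/2}\times(-1/4,0]\to[-\delta,\delta]$ such that
\begin{equation}\label{graph}
F(u)\cap Q_{1/2}=\{(x,t)\in Q_{1/2}: x_n=g(x',t)\}.
\end{equation}
Moreover, $|D_{x'}^mD_t^lg|\leq C_{m,l}\,\delta$ for all $m$ and $l$, where $C_{m,l}$ depends only on $m$, $l$, $n$, $a_+$, and $a_-$.
\end{thm}

The first stage of the proof gives the next statement.

\begin{thm}[$C^{1,\alpha}$ regularity]\label{thm2}
Under the hypotheses of Theorem~\ref{thm1}, the identity \eqref{graph} holds for a function $g$ with $|g|\leq\delta$, and
$$
\|u-x_n\|_{C^{1,1/2}(\overline{Q_{3/4}})}+\|g\|_{C^{1,1/2}(B'_{1/2}\times(-1/4,0])}\leq C\delta
$$
for a universal constant $C$.
\end{thm}

As in \cite{KS}, these are interior results. By rescaling around free boundary points, $F(u)$ is smooth in any given $Q_r$ with $r<1$ if $\bar\delta$ is allowed to depend on $r$.

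Section~\ref{sec:prelim} fixes the notation and the notion of solution. Section~\ref{sec:approx} contains the approximation theorem. From it we obtain the linear estimate in Section~\ref{sec:linear} and the improvement of flatness in Section~\ref{sec:improvement}. Theorems~\ref{thm2} and~\ref{thm1} are proved in Sections~\ref{sec:c1a} and~\ref{sec:higher}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Points are written $z=(x,t)$ with $x=(x',x_n)$; if $n=1$, the variable $x'$ is absent. The operators $\nabla$, $D^2$, $\Delta$, and $\dive$ act on $x$. A \emph{tangential derivative} of order $|m|+l$ is an operator $T=D_{x'}^mD_t^l$. Affine functions depend on $x$ only. We put $\Lambda=\max(a_+,a_-)$. The letters $c$ and $C$ denote positive universal constants, and subscripts indicate any further dependence.

The ball of radius $r$ in $\R^{n-1}$ is $B_r'$. We set $Q_r(z)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0)$. Thus $Q_s(z)\subset Q_{r+s}$ when $z\in Q_r$. The parabolic boundary of a cylinder $D=\Omega\times(t_1,t_2]$ is $\partial_pD=\overline D\setminus D$, and the parabolic distance is $d_p(z,\bar z)=(|x-\bar x|^2+|t-\bar t|)^{1/2}$.

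We quote just one result on parabolic equations, the solvability of the classical Dirichlet problem \cite[Chapters~2 and~3]{F}. Let $\Omega$ be bounded, open, and convex, and let $a\in C^\infty(\R^n)$ be positive. Then every continuous function on $\partial_pD$ extends to a solution $\phi\in C(\overline D)\cap C^\infty(D)$ of $a(x)\phi_t=\Delta\phi$, and $|\phi|$ attains its maximum on $\partial_pD$.

\subsection{Function spaces}
The H\"older exponent $1/2$ is enough for our purposes. For a cylinder $Q$, let
\begin{align*}
[f]_{1/2;Q}&=\sup_{z\neq\bar z}\frac{|f(z)-f(\bar z)|}{d_p(z,\bar z)^{1/2}},&
[w]_{3/2;Q}&=[\nabla w]_{1/2;Q}+\sup_{x,\ t\neq\bar t}\frac{|w(x,t)-w(x,\bar t)|}{|t-\bar t|^{3/4}},\\
\|f\|_{1/2;Q}&=\sup_Q|f|+[f]_{1/2;Q},&
\|w\|_{3/2;Q}&=\sup_Q|w|+\sup_Q|\nabla w|+[w]_{3/2;Q}.
\end{align*}
The last two are the norms of the parabolic spaces $C^{0,1/2}(\overline Q)$ and $C^{1,1/2}(\overline Q)$. We also write
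$$
E(w,Q)=\min_{\ell\ \mathrm{affine}}\ \sup_Q|w-\ell|.
$$
We recall Campanato's criterion, with its proof.

\begin{lem}\label{lem:camp}
Let $r,r_0>0$ with $r+r_0\leq1$, and let $w$ be bounded in $Q_{r+r_0}$. If $E(w,Q_s(z))\leq Ks^{3/2}$ for all $z\in Q_r$ and $0<s\leq r_0$, then
$$
\|w\|_{3/2;Q_r}\leq C\Big(K+r_0^{-3/2}\sup_{Q_{r+r_0}}|w|\Big).
$$
\end{lem}

\begin{proof}
Normalize the quantity in parentheses to be $1$. Fix $z\in Q_r$, let $s_j=2^{-j}r_0$, and choose affine functions $\ell_j$ with $\ell_0=0$ and $|w-\ell_j|\leq s_j^{3/2}$ in $Q_{s_j}(z)$. The values of $\ell_j$ and $\ell_{j+1}$ at $x$ differ by at most $Cs_j^{3/2}$, and their gradients by at most $Cs_j^{1/2}$. Hence $\ell_j$ converges to an affine function $\ell_z$ with $|\nabla\ell_z|\leq Cr_0^{1/2}$ and $|w-\ell_z|\leq Cs^{3/2}$ in $Q_s(z)$ for all $s\leq r_0$. In particular, $w(z)=\ell_z(x)$ and $\nabla w(z)=\nabla\ell_z$.

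Let $\bar z\in Q_r$ with $\bar t\leq t$, and put $s=d_p(z,\bar z)$. If $s\leq r_0/2$, then $|\ell_z-\ell_{\bar z}|\leq Cs^{3/2}$ in $Q_s(\bar z)\subset Q_{2s}(z)$. Thus $|\nabla w(z)-\nabla w(\bar z)|\leq Cs^{1/2}$, and $|w(z)-w(\bar z)|\leq Cs^{3/2}$ if $x=\bar x$. If $s>r_0/2$, these two inequalities follow from $|\nabla w|\leq Cr_0^{1/2}$ and $|w|\leq r_0^{3/2}$.
\end{proof}

\subsection{Viscosity solutions}
A function $v$ \emph{touches $u$ from above} at $z$ if $v(z)=u(z)$ and $v\geq u$ in some $Q_r(z)$. Touching from below is defined symmetrically. If both functions are smooth near $z$, touching from above gives $v_t\leq u_t$ and $\Delta v\geq\Delta u$ at $z$. The following is the notion of solution in \cite[Definition~2.2]{KS}.

\begin{defn}\label{def:visc}
A continuous function $u$ is a \emph{viscosity solution} of \eqref{FBP} if, whenever a continuous function $v$ touches $u$ from above (resp.\ below) at $z$, the following hold.
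\begin{enumerate}[$(i)$]
\item If $\pm u(z)>0$ and $v$ is $C^2$ near $z$, then $a_\pm v_t-\Delta v\leq0$ (resp.\ $\geq0$) at $z$.
\item If $u(z)=0$, $v$ is $C^2$ on the closure of each of the sets $\{\pm v>0\}$, and the one-sided gradients $\nabla v^\pm(z)$ are nonzero, then $|\nabla v^-(z)|\leq|\nabla v^+(z)|$ (resp.\ $\geq$).
\end{enumerate}
\end{defn}

\begin{rem}
In \cite{KS}, condition $(ii)$ is written with the inward normal derivatives $\partial_\nu v^\pm$, which equal $|\nabla v^\pm|$. The definition there displays them with a minus sign. We regard this as a misprint, since it would exclude $u=x_n$. Read literally, it forbids every contact as in $(ii)$, because $v^+$ or $v^-$ can be multiplied by a large constant. Our results therefore cover that reading too.
\end{rem}

By $(i)$ and comparison with classical solutions in small cylinders, $u$ is smooth and solves $a_\pm u_t=\Delta u$ in $\{\pm u>0\}$. Condition $(ii)$ is used only in the next lemma.

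\begin{lem}\label{lem:test}
Let $u$ be a viscosity solution of \eqref{FBP}. If a smooth function $\varphi$ touches $u$ or $-u$ from above at $z_0$, and $\nabla\varphi(z_0)\neq0$, then $-\Delta\varphi\leq\Lambda|\varphi_t|$ at $z_0$.
\end{lem}

\begin{proof}
Since $-u$ solves \eqref{FBP} with $a_+$ and $a_-$ interchanged, we may assume that $\varphi$ touches $u$. Suppose the conclusion fails. After adding $|x-x_0|^4+(t-t_0)^2$ to $\varphi$, we can find $Q=Q_r(z_0)$ such that
$$
\varphi>u\quad\hbox{in}~\overline Q\setminus\{z_0\},\qquad \nabla\varphi\neq0\quad\hbox{and}\quad a_\pm\varphi_t-\Delta\varphi>0\quad\hbox{in}~\overline Q.
$$
For small $\kappa>0$, the function $u+\kappa u^+-\varphi$ is negative on $\partial_pQ$ and nonnegative at $z_0$. Its maximum $\mu$ over $\overline Q$ is therefore attained at some $z_1\in Q$. Inverting the increasing map $s\mapsto s+\kappa s^+$, we see that
$$
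v=(1+\kappa)^{-1}(\varphi+\mu)^+-(\varphi+\mu)^-
$$
touches $u$ from above at $z_1$. If $u(z_1)\neq0$, then $v$ is a positive multiple of $\varphi+\mu$ near $z_1$, contradicting $(i)$. If $u(z_1)=0$, then $0<|\nabla v^+(z_1)|<|\nabla v^-(z_1)|$, contradicting $(ii)$.
\end{proof}

\section{Approximation by affine functions}\label{sec:approx}

The following class of functions serves both stages of the proof.

\begin{defn}\label{def:eps}
Let $\vep\in(0,1)$. A function $w\in C(Q_1)$ is an \emph{$\vep$-solution} if $|w|\leq1$ and there is a layer $S=\{|x\cdot\nu-\beta|\leq\vep^2\}$, with $|\nu|=1$ and $\beta\in\R$, such that:
\begin{enumerate}[$(a)$]
\item In $Q_1\cap\{\pm(x\cdot\nu-\beta)>\vep^2\}$, the function $w$ is smooth and $|a_\pm w_t-\Delta w|\leq\vep$.
\item No smooth function $\psi$ touches $w$ or $-w$ from above at a point of $S\cap Q_1$ where
\begin{equation}\label{corner}
|\nabla\psi|+\Lambda|\psi_t|\leq\vep^{-1}<-\Delta\psi.
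\end{equation}
\end{enumerate}
\end{defn}

The layer may lie anywhere, and it need not meet $Q_1$.

\begin{thm}[Approximation]\label{thm:approx}
For every $\eta\in(0,1]$, there are $\rho\in(0,1/2)$ and $\vep\in(0,\eta\rho^{3/2})$, depending only on $\eta$, $n$, $a_+$, and $a_-$, such that every $\vep$-solution $w$ satisfies
$$
E(w,Q_\rho)\leq\eta\rho^{3/2}.
$$
\end{thm}

The proof uses the following estimate, whose constant does not depend on the derivatives of the coefficient.

\begin{lem}\label{lem:layered}
Let $a\in C^\infty(\R)$ take values between $a_-$ and $a_+$. If $\phi$ is a smooth solution of $a(x_n)\phi_t=\Delta\phi$ in $Q_r(z)$ with $|\phi|\leq1$, then
$$
r|\nabla\phi|+r^2|D^2\phi|+r^2|\phi_t|\leq C\quad\hbox{in}~Q_{r/2}(z).
$$
\end{lem}

\begin{proof}
By scaling, take $Q_r(z)=Q_1$. Let $\zeta$ be a smooth cutoff function vanishing near $\partial_pQ_1$. Multiply the equation by $\zeta^2\phi$ and by $\zeta^2\phi_t$, and integrate by parts. Since $a$ is independent of $t$ and the terms at $t=0$ have a favorable sign,
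\begin{align*}
\int\zeta^2|\nabla\phi|^2&\leq\int a\zeta\zeta_t\phi^2-2\int\zeta\phi\,\nabla\zeta\cdot\nabla\phi,\\
\int a\zeta^2\phi_t^2&\leq\int\zeta\zeta_t|\nabla\phi|^2-2\int\zeta\phi_t\nabla\zeta\cdot\nabla\phi.
\end{align*}
By Young's inequality, $\|\nabla\phi\|_{L^2(Q_s)}+\|\phi_t\|_{L^2(Q_s)}\leq C_{s,\sigma}\|\phi\|_{L^2(Q_\sigma)}$ for $s<\sigma<1$. Every tangential derivative $T\phi$ solves the same equation. By induction, $T\phi$ and $\partial_nT\phi$ are bounded by $C_T$ in $L^2(Q_{3/4})$. The same is true of
\begin{equation}\label{nn}
\partial_{nn}T\phi=a\,\partial_tT\phi-\Delta_{x'}T\phi.
\end{equation}
Now take $\zeta=1$ in $Q_{1/2}$ and $\zeta=0$ in $Q_1\setminus Q_{3/4}$. The fundamental theorem of calculus gives
$$
\sup_{Q_{1/2}}|f|\leq\int_{Q_{3/4}}|\partial_1\cdots\partial_n\partial_t(\zeta f)|
$$
for smooth $f$, and the right side contains only one derivative in $x_n$. Hence $T\phi$ and $\partial_nT\phi$ are bounded by $C_T$ in $Q_{1/2}$. The bound for $\partial_{nn}\phi$ follows from \eqref{nn}.
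\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
After a rotation, $\nu=e_n$. We will choose a small $d\in(0,1/8)$ depending on $\eta$, and then a small $\vep<d^8$ depending on $d$. The constants below are independent of $w$, $\beta$, and $\vep$.
\medskip

\textbf{Step 1.} We solve a linear problem in a thin slab. Choose $b\in\{d,2d\}$ with $\big||\beta|-b\big|\geq d/2$, and let
$$
D_r=B'_r\times(-b,b)\times(-r^2,0].
$$
Then $Q_d\subset D_{1/2}$ and $\overline{D_{3/4}}\subset Q_1$. Let $a(x_n)$ be smooth, with values between $a_-$ and $a_+$, and equal to $a_\pm$ where $\pm(x_n-\beta)>\vep^2$. Let $\phi$ be the classical solution of
$$
a(x_n)\phi_t=\Delta\phi\quad\hbox{in}~D_{3/4},\qquad\phi=w\quad\hbox{on}~\partial_pD_{3/4}.
$$
Then $|\phi|\leq1$. Since $\vep^2\leq d/4$, our choice of $b$ ensures that $Q_{d/4}(z)\subset D_{3/4}$ for all $z\in S\cap D_{1/2}$. Lemma~\ref{lem:layered} gives
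\begin{equation}\label{phibounds}
|\nabla\phi|+|D^2\phi|+|\phi_t|\leq Cd^{-2}\quad\hbox{in}~Q_{d/2}\cup(S\cap D_{1/2}).
\end{equation}

\textbf{Step 2.} We construct the barrier. Fix a universal $\kappa>0$ with $\Lambda\kappa+(n-1)\kappa^2\leq1/2$, and define
\begin{align*}
\Psi(x,t)&=e^{-\kappa t/b^2}\cos(x_n/b)\prod_{i<n}\cosh(\kappa x_i/b),\\
\Theta(x_n)&=1+\sqrt{\beta^2+\vep^4}-\sqrt{(x_n-\beta)^2+\vep^4}.
\end{align*}
In $\overline{D_{1/2}}$ we have $\Psi\geq1/2$ and
\begin{equation}\label{super}
a_\pm\Psi_t-\Delta\Psi=b^{-2}\big(1-a_\pm\kappa-(n-1)\kappa^2\big)\Psi\geq1.
\end{equation}
Also, $\Psi\leq C$ in $Q_d$. On the part of $\partial_pD_{1/2}$ where $|x'|=1/2$ or $t=-1/4$, we have $\Psi\geq\frac14e^{c/d}$, so $d^8\Psi\geq2$ there if $d$ is small. The function $\Theta$ is concave, and
\begin{equation}\label{theta}
|\Theta'|\leq1\quad\hbox{and}\quad0\leq\Theta\leq2\quad\hbox{in}~Q_1,\qquad-\Theta''\geq\tfrac13\vep^{-2}\quad\hbox{in}~S.
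\end{equation}

\textbf{Step 3.} We claim that
$$
w\leq\psi:=\phi+d^8(\Psi+\Theta)\quad\hbox{in}~D_{1/2}.
$$
The inequality holds on $\partial_pD_{1/2}$, because $w=\phi$ where $|x_n|=b$, and $w-\phi\leq2\leq d^8\Psi$ on the rest. If the claim fails, then $\psi$ plus a constant touches $w$ from above at some $z\in D_{1/2}$.

If $z\notin S$, then \eqref{super}, the concavity of $\Theta$, and property $(a)$ give
$$
d^8\leq a\psi_t-\Delta\psi\leq aw_t-\Delta w\leq\vep\quad\hbox{at}~z,
$$
which is false. If $z\in S$, then \eqref{phibounds} and \eqref{theta} give
$$
|\nabla\psi|+\Lambda|\psi_t|\leq C_d\quad\hbox{and}\quad-\Delta\psi\geq\tfrac13d^8\vep^{-2}-C_d\quad\hbox{at}~z.
$$
For $\vep$ small depending on $d$, these inequalities imply \eqref{corner}, contradicting $(b)$. This proves the claim.

The same argument applies to $-w$ and $-\phi$, so $|w-\phi|\leq Cd^8$ in $Q_d$. Take $\rho=d^5$. By \eqref{phibounds} and Taylor's formula, $E(\phi,Q_\rho)\leq Cd^{-2}\rho^2=Cd^8$. Therefore,
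$$
E(w,Q_\rho)\leq Cd^8=Cd^{1/2}\rho^{3/2}
$$
with $C\geq1$ universal. We choose $d$ so that $Cd^{1/2}\leq\eta$. Then also $\vep<d^8\leq\eta\rho^{3/2}$.
\end{proof}

\section{Linear transmission problems}\label{sec:linear}

From now on, $a$ denotes the step function $a(x_n)=a_\pm$ for $\pm x_n>0$. We consider the equation
\begin{equation}\label{lin}
\partial_t(aw)=\dive(M\nabla w+f)
\end{equation}
in the sense of distributions, where $M$ is a matrix field and $f$ is a vector field. The size of $w$ will be measured in the weak norm
$$
\|w\|_{*;R}=\sup\Big\{\Big|\int_{Q_s(z)}w\Big|:Q_s(z)\subset Q_R\Big\}.
$$

\begin{thm}\label{thm:linear}
There is a universal $\theta>0$ with the following property. Let $0<r<R\leq1$, and let $w\in C^{1,1/2}(\overline{Q_R})$ solve \eqref{lin} in the interior of $Q_R$, where $\|M-I\|_{1/2;Q_R}\leq\theta$. Then
$$
\|w\|_{3/2;Q_r}\leq C_{r,R}\big(\|w\|_{*;R}+[f]_{1/2;Q_R}\big).
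$$
\end{thm}

\begin{proof}
Let $\eta\in(0,1]$, to be fixed below. Take $\rho$ and $\vep$ from Theorem~\ref{thm:approx}, and put $\theta=\vep^2$. With $G=f+(M-I)\nabla w$, the equation reads $\partial_t(aw)-\Delta w=\dive G$.
\medskip

\textbf{Step 1.} We claim that, whenever $Q=Q_{2s}(z)\subset Q_R$,
\begin{equation}\label{decay}
E(w,Q_{\rho s}(z))\leq C\eta(\rho s)^{3/2}\big([w]_{3/2;Q}+\vep^{-2}[G]_{1/2;Q}\big).
\end{equation}
After translating, rescaling, and multiplying by a constant, we may assume that $z=0$, $s=1$, and the last factor equals $1$. The coefficient now jumps across some plane $\{x_n=\beta\}$. Subtracting an affine function does not change the equation, so we may also assume that $w$ and $\nabla w$ vanish at the origin. Then $|w|+|\nabla w|\leq C$ in $Q_2$.

Fix a nonnegative $\chi\in C_c^\infty(B_1\times(-1,0))$ with integral $1$. For a function or vector field $H$ on $Q_2$, define its mollification at scale $\vep^2$ by
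$$
\tilde H(x,t)=\int H(x+\vep^2\bar x,t+\vep^4\bar t)\,\chi(\bar z)\,d\bar z,\qquad(x,t)\in Q_1.
$$
Derivatives of $\chi$ have integral zero, so $|\nabla\tilde H|\leq C\vep^{-1}[H]_{1/2;Q_2}$. We apply this to $\nabla w$ and to $G$, and obtain
$$
|\tilde w-w|\leq C\vep^2,\qquad|\Delta\tilde w|\leq C\vep^{-1},\qquad|\dive\tilde G|\leq C\vep\qquad\hbox{in}~Q_1.
$$
Where $\pm(x_n-\beta)>\vep^2$, the mollification involves only one side of the plane, and hence $a_\pm\tilde w_t-\Delta\tilde w=\dive\tilde G$. It follows that $\tilde w/C$ is an $\vep$-solution for a large universal $C$; property $(b)$ holds because $|\Delta(\tilde w/C)|\leq\vep^{-1}$. By Theorem~\ref{thm:approx},
$$
E(w,Q_\rho)\leq C\eta\rho^{3/2}+C\vep^2\leq C\eta\rho^{3/2},
$$
which is \eqref{decay}.
\medskip

\textbf{Step 2.} Write $N(\sigma)=\|w\|_{3/2;Q_\sigma}$ and $K=\|w\|_{*;R}+[f]_{1/2;Q_R}$. Let $0<\sigma<\sigma+d\leq R$. We have $[G]_{1/2;Q_{\sigma+d}}\leq K+\vep^2N(\sigma+d)$. Thus \eqref{decay} and Lemma~\ref{lem:camp}, with $r_0=\rho d/2$, give
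$$
N(\sigma)\leq C\eta N(\sigma+d)+C_\eta K+C_\eta d^{-3/2}\sup_{Q_{\sigma+d}}|w|.
$$
If $s\leq d$, each point of $Q_{\sigma+d}$ lies in some cylinder $Q_s(z)\subset Q_{\sigma+d}$. Comparing $w$ with its mean over that cylinder, we find
$$
\sup_{Q_{\sigma+d}}|w|\leq2sN(\sigma+d)+Cs^{-n-2}K.
$$
Take $s=c_\eta d^{3/2}$ with $c_\eta$ small. Then, with $q=3(n+3)/2$,
$$
N(\sigma)\leq C\eta N(\sigma+d)+C_\eta d^{-q}K.
$$
We now fix $\eta$ so that $C\eta\leq2^{-q-1}$, and iterate along the radii $\sigma_j=R-2^{-j}(R-r)$. This yields
$$
N(r)\leq2^{-(q+1)j}N(R)+C(R-r)^{-q}K\sum_{i=0}^{j-1}2^{-i}.
$$
Since $N(R)$ is finite, the theorem follows on letting $j\to\infty$.
\end{proof}

\section{Improvement of flatness}\label{sec:improvement}

In this section and the next, $\rho$ and $\vep$ are the universal constants given by Theorem~\ref{thm:approx} for $\eta=1$. The center of the cylinder below need not lie on the free boundary.

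\begin{thm}[Improvement of flatness]\label{thm:improve}
Let $u$ be a viscosity solution of \eqref{FBP} in $Q_r(z)$. Suppose that
$$
\sup_{Q_r(z)}|u-\ell|\leq\sigma r,
$$
where $0<\sigma\leq\vep^2/2$ and $\ell$ is affine with $|\nabla\ell|\geq1/2$. Then there is an affine function $\bar\ell$ such that
$$
\sup_{Q_{\rho r}(z)}|u-\bar\ell|\leq\sigma\rho^{3/2}r\quad\hbox{and}\quad|\nabla\bar\ell-\nabla\ell|\leq2\sigma/\rho.
$$
\end{thm}

\begin{proof}
By scaling, take $Q_r(z)=Q_1$. Write $\ell=|\nabla\ell|(x\cdot\nu-\beta)$. We check that $w=(u-\ell)/\sigma$ is an $\vep$-solution. Where $\pm(x\cdot\nu-\beta)>\vep^2$, we have $\pm\ell>\sigma$, so $\pm u>0$ and $a_\pm w_t=\Delta w$. This gives $(a)$. Suppose that $\psi$ touches $\pm w$ from above at a point where \eqref{corner} holds. Then $\varphi=\pm\ell+\sigma\psi$ touches $\pm u$ from above at that point, and there
$$
|\nabla\varphi|\geq\tfrac12-\sigma\vep^{-1}>0\quad\hbox{and}\quad-\Delta\varphi>\Lambda|\varphi_t|.
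$$
This contradicts Lemma~\ref{lem:test}, so $(b)$ holds.

Theorem~\ref{thm:approx} now gives an affine $L$ with $|w-L|\leq\rho^{3/2}$ in $Q_\rho$. Since $|L|\leq2$ in $B_\rho$, we have $|\nabla L|\leq2/\rho$. Take $\bar\ell=\ell+\sigma L$.
\end{proof}

\section{$C^{1,\alpha}$ regularity of the free boundary}\label{sec:c1a}

We iterate Theorem~\ref{thm:improve} at every point of $Q_{3/4}$, and then describe all the level sets of $u$ at once.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $z\in Q_{3/4}$, and let $r_j=\rho^j/4$ and $\sigma_j=4\delta\rho^{j/2}$. Take $\bar\delta$ so small that $\sigma_0\leq\vep^2/2$ and $\frac2\rho\sum_j\sigma_j\leq\frac12$. Starting from $\ell_0=x_n$ and \eqref{flat}, Theorem~\ref{thm:improve} gives inductively affine functions $\ell_j$ such that
$$
\sup_{Q_{r_j}(z)}|u-\ell_j|\leq\sigma_jr_j\quad\hbox{and}\quad|\nabla\ell_j-e_n|\leq\frac2\rho\sum_{i<j}\sigma_i\leq\frac12.
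$$
Hence $E(u-x_n,Q_s(z))\leq C\delta s^{3/2}$ for all $s\leq1/4$. By Lemma~\ref{lem:camp},
\begin{equation}\label{uest}
\|u-x_n\|_{3/2;Q_{3/4}}\leq C\delta.
\end{equation}

Decrease $\bar\delta$ so that $\bar\delta<1/12$ and $|\nabla u-e_n|\leq1/2$ in $Q_{3/4}$. Let $(y,t)\in Q_{2/3}$. By \eqref{flat}, the equation $u(y',x_n,t)=y_n$ has a solution $x_n$ in $[y_n-\delta,y_n+\delta]$ and none outside this interval. The solution is unique, because $u_n\geq1/2$ on the interval. Denoting it by $h(y,t)$, we obtain the hodograph transform of $u$:
\begin{equation}\label{hdef}
u(y',h(y,t),t)=y_n,\qquad|h-y_n|\leq\delta\qquad\hbox{in}~Q_{2/3}.
\end{equation}
By the implicit function theorem at fixed $t$, the function $h$ is $C^1$ in $y$, and
\begin{equation}\label{gradh}
\nabla h(y,t)=\frac{(-\nabla_{x'}u,1)}{u_n}\Big|_{(y',h(y,t),t)}.
\end{equation}
With $x=(y',h(y,t))$, the bound $u_n\geq1/2$ and \eqref{uest} also give
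$$
|h(y,t)-h(y,\bar t)|\leq2|u(x,\bar t)-y_n|=2|u(x,\bar t)-u(x,t)|\leq C\delta|t-\bar t|^{3/4}.
$$
Thus $(y,t)\mapsto(y',h(y,t),t)$ is Lipschitz for $d_p$, with a universal constant. It follows from \eqref{uest} and \eqref{gradh} that
\begin{equation}\label{hest}
\|h-y_n\|_{3/2;Q_{2/3}}\leq C\delta.
\end{equation}
The function $g(x',t)=h(x',0,t)$ has the required properties.
\end{proof}

\section{Higher regularity of the free boundary}\label{sec:higher}

It remains to differentiate $h$ in the tangential variables $(y',t)$. We first write its equation in divergence form.

\begin{prop}[Equation for $h$]\label{prop:h}
For $p_n>0$, let $A(p)=\big(p',-(1+|p'|^2)/p_n\big)$. Then $DA(e_n)=I$, and
\begin{equation}\label{heq}
\partial_t\big(a(y_n)h\big)=\dive A(\nabla h)
\end{equation}
in the sense of distributions in the interior of $Q_{2/3}$.
\end{prop}

\begin{proof}
The value of $DA(e_n)$ is immediate. Where $y_n\neq0$, the function $h$ is smooth, since $u$ is smooth in each phase. There, \eqref{hdef} gives $u_t=-h_t/h_n$, $u_n=1/h_n$, and $u_i=-h_i/h_n$ for $i<n$. Moreover, $\partial_{x_n}=h_n^{-1}\partial_{y_n}$ and $\partial_{x_i}=\partial_{y_i}-h_ih_n^{-1}\partial_{y_n}$. Therefore,
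$$
a(y_n)h_t=-h_n\Delta u=\sum_{i<n}\Big(h_{ii}-\frac{2h_ih_{in}}{h_n}\Big)+\frac{1+|\nabla_{y'}h|^2}{h_n^2}h_{nn}=\dive A(\nabla h).
$$
Multiply by a test function and integrate by parts over $\{|y_n|>s\}$. By \eqref{hest}, $A(\nabla h)$ is continuous across $\{y_n=0\}$. The two boundary terms therefore cancel as $s\to0$.
\end{proof}

\begin{thm}\label{thm:tang}
Let $v=h-y_n$. If $\bar\delta$ is a sufficiently small universal constant, then
$$
\|Tv\|_{3/2;Q_r}\leq C_{T,r}\,\delta
$$
for every tangential derivative $T$ and every $r<2/3$.
\end{thm}

\begin{proof}
We argue by induction on the order of $T$. The case of order zero is \eqref{hest}. Assume the result for all orders up to $k$, and let $T$ have order $k$. Let $\xi\in\R^{n+1}$ be the unit vector in the direction of one of $y_1,\dots,y_{n-1},t$. Fix $r<R<R'<2/3$, take $\tau>0$ so small that $Q_R-\tau\xi\subset Q_{R'}$, and write
$$
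H^\tau(z)=H(z-\tau\xi),\qquad\partial^\tau H=(H-H^\tau)/\tau.
$$
We will apply Theorem~\ref{thm:linear} to $w=\partial^\tau Tv$, which belongs to $C^{1,1/2}(\overline{Q_R})$. For any cylinder $Q=Q_s(z)\subset Q_R$, the symmetric difference of $Q$ and $Q-\tau\xi$ has measure at most $C\tau$. Hence
$$
\|w\|_{*;R}\leq C\sup_{Q_{R'}}|Tv|\leq C_{k,R'}\,\delta.
$$

If $k=0$, then by \eqref{heq} the function $w$ solves \eqref{lin} with
$$
M=\int_0^1DA\big(s\nabla h+(1-s)\nabla h^\tau\big)\,ds,\qquad f=0.
$$
If $k\geq1$, then $\nabla h$ has continuous tangential derivatives up to order $k$. Applying $T$ to \eqref{heq} gives
$$
\partial_t(aTv)=\dive(M\nabla Tv+f_T),\qquad M=DA(\nabla h).
$$
Here $f_T$ is a sum of terms $D^jA(\nabla h)[\nabla T_1v,\dots,\nabla T_jv]$, where $j\geq2$ and each $T_i$ has order between $1$ and $k-1$. In particular, $f_T=0$ if $k=1$. So $w$ solves \eqref{lin} with this $M$ and with
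$$
f=(\partial^\tau M)(\nabla Tv)^\tau+\partial^\tau f_T.
$$
Each term of $\partial_\xi M$ and $\partial_\xi f_T$ is a smooth function of $\nabla h$ times one or more factors $\nabla T'v$, with $T'$ of order at most $k$. The quotients $\partial^\tau M$ and $\partial^\tau f_T$ are averages of translates of these derivatives. The induction hypothesis thus gives $[f]_{1/2;Q_R}\leq C_{k,R'}\,\delta$.

In both cases, \eqref{hest} and $DA(e_n)=I$ imply that $\|M-I\|_{1/2;Q_R}\leq C\delta$, with $C$ universal. This is at most $\theta$ for a choice of $\bar\delta$ that does not depend on $k$ or $r$. Theorem~\ref{thm:linear} gives
$$
\|\partial^\tau Tv\|_{3/2;Q_r}\leq C_{k,r}\,\delta,
$$
uniformly in $\tau$. Letting $\tau\to0$ and using the Arzel\`a--Ascoli theorem, we conclude that $\partial_\xi Tv$ exists and satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Section~\ref{sec:c1a}, the identity \eqref{graph} holds with $g(x',t)=v(x',0,t)$, and $|g|\leq\delta$. By Theorem~\ref{thm:tang}, every derivative $D_{y'}^mD_t^lv$ is continuous in $Q_{2/3}$ and bounded by $C_{m,l}\,\delta$ in $Q_{1/2}$. Restricting to $\{y_n=0\}$ completes the proof.
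\end{proof}

\end{document}
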